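# A short proof that CAPS is communication-optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballard, Demmel, Holtz, Lipshitz and Schwartz proved that CAPS, their parallel version of Strassen's algorithm, has optimal arithmetic and bandwidth costs, and optimal latency up to a factor $\log P$. The difficult part is a pair of communication lower bounds that they quote from other papers. We prove the whole theorem from scratch. Both lower bounds follow from one sharp isoperimetric inequality, proved by a one-paragraph induction.

## 1. The theorem

Throughout, $\omega=\log_2 7$ and $\theta=2/\omega$. Thus $7^\theta=4$ and $0<\theta<1$.

**Model.** As in [1], there are $P\ge2$ processors, each with $M$ words of memory. A word holds one value. A processor computes only on values in its own memory and handles one message at a time. The costs $F$, $BW$ and $L$ count operations, words and messages along the critical path.

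As in the lower bounds used in [1], a *Strassen-based algorithm* evaluates the circuit of Strassen's recursion [12], or of Winograd's variant, computing no intermediate value twice. The order of the operations, their assignment to processors and the placement of the input are arbitrary.

If $n=2^d$, the recursion on $n\times n$ matrices ends in $7^d$ scalar multiplications, whose results we call *products*. We also allow the input to be padded and the recursion to stop at blocks of bounded size, at a depth $d$ with $2^d=\Theta(n)$. The *products* are then the top-left entries of the $7^d$ block products.

Some hypothesis is needed to prevent one processor from doing everything alone. We assume:

> **(H)** No processor computes more than half of the products, or $M\le 4^d/100$.

The load-balance assumption of [1] gives the first alternative once $P$ exceeds a constant. The result quoted there also requires large $P$ or a stricter balance assumption [3, Theorem 2.1]. Remark 2 shows that (H) can be dropped if the output is distributed.

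Put
$$
\mu=\min\Big\{\sqrt M,\ \frac{n}{P^{1/\omega}}\Big\},\qquad T=\frac{(n/\mu)^\omega}{P},
$$
so that
$$
T=\max\Big\{\frac{n^\omega}{PM^{\omega/2}},\ 1\Big\},\qquad
T\mu^2=\max\Big\{\frac{n^\omega}{PM^{\omega/2-1}},\ \frac{n^2}{P^{2/\omega}}\Big\}.
$$

**Theorem** ([1, Theorems 1.1 and 3.1]).

**(A)** *Every Strassen-based algorithm satisfying (H) has*
$$F=\Omega(n^\omega/P),\qquad BW=\Omega(T\mu^2),\qquad L=\Omega(T).$$

**(B)** *Under the standing assumptions of [1], recalled in Section 5, CAPS fits in memory and has*
$$F=\Theta(n^\omega/P),\qquad BW=\Theta(T\mu^2),\qquad L=\Theta(T\log P).$$

*Hence CAPS asymptotically minimizes arithmetic and bandwidth costs, and minimizes latency up to a factor $O(\log P)$.*

## 2. Previous proofs and what is new

Part (B) is proved in [1] by solving three recurrences in each of two memory regimes. The communication bounds in (A) are quoted from [2, 3]. There are three main approaches to such bounds.

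- **Edge expansion.** Ballard, Demmel, Holtz and Schwartz [2] bound the expansion of the decoding graph by comparing the densities of a set between levels and along an auxiliary tree. They then decompose the graph into small copies to obtain small-set expansion. The memory-independent bound [3] uses the same results.
- **Path routing.** Scott, Holtz and Schwartz [4] construct paths between the inputs and outputs of small subcomputations and bound their congestion. They then count the paths that cross the boundary of each segment of the computation.
- **Grigoriev flow.** Bilardi and De Stefani [5, §3 of the arXiv version] give a proof without recomputation that they describe as considerably simpler than the previous two. It bounds dominator sets in subproblems of size $2\sqrt M$, and it relies on Savage's bound [6] on the Grigoriev flow of matrix multiplication.

The last method extends to recomputation [5, 7] and to hybrids with an unbounded number of classical levels [8]. Those settings lie outside the lower bounds used in [1], and we do not treat them. The rank method of [9] covers more circuits but gives weaker exponents.

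**What is new** is Lemma 1 and its proof, which to my knowledge have not appeared before. Each of the three approaches selects subcircuits of a suitable size, proves an expansion, routing or flow estimate for them, and combines the estimates. Lemma 1 replaces all of these steps. It applies to the whole decoding graph at every scale, and its proof needs only the inequality $(x+y)^\theta\le x^\theta+y^\theta$. Both communication bounds then come from a single formula, (1) below.

The recursive description of the decoding graph and the use of its connected pieces are from [2]. Cutting an execution into intervals is due to Hong and Kung [10] and to Irony, Toledo and Tiskin [11]. The induction is in the spirit of the familiar inductive proofs of isoperimetry on the cube. Section 5 condenses the calculation of [1] into one count covering both memory regimes. No lemma from these papers is assumed.

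## 3. An isoperimetric inequality

A Strassen step combines seven half-size matrix products by
$$
\begin{aligned}
C_{11}&=Q_1+Q_4-Q_5+Q_7, & C_{12}&=Q_3+Q_5,\\
C_{21}&=Q_2+Q_4, & C_{22}&=Q_1-Q_2+Q_3+Q_6 .
\end{aligned}
$$
These formulas act entry by entry. A *cell* is the circuit that evaluates them at one entry of one subproblem. Its nodes are seven inputs, four outputs and the partial sums. An edge joins each operand to the sum that uses it.

For $n=2^d$, the *decoding graph* $D_d$ is the union of all cells. Its inputs are the $7^d$ products, and $D_0$ is a single node. If the recursion stops at blocks, we keep only the top-left entry of every block and obtain the same graph.

We use two facts about $D_d$.

**(i)** *Each cell is connected as an undirected graph, and each node lies in at most two cells.*

Indeed, every $Q_i$ is used, and the sum for $C_{11}$ shares a term with each of the other three sums. In Winograd's variant, one product feeds all four outputs. A node is computed in at most one cell and is an input of at most one cell.

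**(ii)** *For $d\ge1$, $D_d$ consists of a bottom layer of $7^{d-1}$ disjoint cells, followed by four disjoint copies of $D_{d-1}$. Each bottom cell supplies one input to each copy.*

Indeed, the bottom cells turn the products into $2\times2$ matrices. All later additions are entrywise, so they never mix the four positions of these matrices. On each position they act as $D_{d-1}$.

Given a red and blue colouring of the nodes, call a cell *mixed* if it contains both colours.

**Lemma 1.** *Let $s\ge0$ be real. If $D_d$ has at least $s$ inputs of each colour, then at least $s^\theta/4$ of its cells are mixed.*

*Proof.* Induct on $d$. If $d=0$, there is only one node, so $s=0$. Otherwise, let $t$ be the number of mixed bottom cells. At least $s/7$ bottom cells have a red input, so at least $r=\max\{s/7-t,\,0\}$ are entirely red. Likewise, at least $r$ are entirely blue. Each of the four copies of $D_{d-1}$ therefore has at least $r$ inputs of each colour, and hence at least $r^\theta/4$ mixed cells. Since $t$ is a nonnegative integer, the total number of mixed cells is at least
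$$
t+r^\theta\ \ge\ t^\theta+r^\theta\ \ge\ (t+r)^\theta\ \ge\ (s/7)^\theta\ =\ s^\theta/4. \qquad\blacksquare
$$

## 4. Proof of (A)

**Lemma 2.** *Suppose a processor $p$ computes exactly $s\le7^d/2$ products during a time interval. Then it sends or receives at least $s^\theta/8-2M$ words during that interval. If the interval is the whole execution, the term $2M$ can be omitted.*

*Proof.* Colour red the nodes of $D_d$ that $p$ computes during the interval, and colour the rest blue. By Lemma 1, at least $s^\theta/4$ cells are mixed. By (i), each mixed cell has an edge $u\to v$ whose ends differ in colour, and at least $s^\theta/8$ distinct values $u$ arise in this way.

Recall that no value is computed twice.

- If $u$ is blue, then $p$ uses it during the interval without computing it there. So $p$ holds $u$ at the start or receives it during the interval.
- If $u$ is red, then it is needed by another processor or after the interval. So $p$ sends $u$ during the interval or holds it at the end.

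The values held at the start and at the end number at most $2M$. If the interval is the whole execution, every blue node is computed by another processor, so every such $u$ is sent or received. $\blacksquare$

Some processor $p$ computes $N\ge7^d/P=\Omega(n^\omega/P)$ products. This proves the bound on $F$. Let $W$ be the number of words that $p$ sends or receives, and put
$$
s=\min\big\{N,\ \lceil(24M)^{1/\theta}\rceil\big\}.
$$
Hypothesis (H) gives $s\le7^d/2$. This is immediate under its first alternative. Under the second, $s\le2(0.24)^{1/\theta}\,7^d<7^d/2$.

If $s=N$, Lemma 2 gives $W\ge s^\theta/8$. Otherwise $2M\le s^\theta/12$. In that case take $\lfloor N/s\rfloor$ disjoint intervals, in each of which $p$ computes exactly $s$ products. By Lemma 2, each interval costs $p$ at least $s^\theta/24$ words. In both cases,
$$
W\ \ge\ \Big\lfloor\frac Ns\Big\rfloor\frac{s^\theta}{24}\ \ge\ \frac{N}{48\,s^{1-\theta}}. \tag{1}
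$$
Substituting $s\le N$ and $s=O(M^{\omega/2})$ into (1) gives, respectively,
$$
W=\Omega\Big(\frac{n^2}{P^{2/\omega}}\Big),\qquad
W=\Omega\Big(\frac{n^\omega}{PM^{\omega/2-1}}\Big).
$$
Thus $BW=\Omega(T\mu^2)$. Finally, $W>0$ and a message holds at most $M$ words, so $p$ handles at least $\max\{W/M,1\}=\Omega(T)$ messages. $\blacksquare$

## 5. Proof of (B)

**The algorithm.** Let $P=7^k$. Let $\ell\ge0$ be the least integer such that
$$m:=n/2^{k+\ell}\le\sqrt M/4.$$
This is the value of $\ell$ chosen in [1]. As there, assume that $9n^2/P\le M$ and that $m$ is a multiple of $7^{\lceil k/2\rceil}$.

CAPS runs Strassen's recursion in three stages.

1. For $\ell$ *depth-first* levels, all processors work together on the seven subproblems in turn. Each result is added into the output as it is obtained.
2. For $k$ *breadth-first* levels, the current group of processors splits into seven equal groups, which solve the seven subproblems simultaneously.
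3. Each processor multiplies its two $m\times m$ matrices by sequential Strassen.

Since $P^{1/\omega}=2^k$, we have $m\le\mu$. By the minimality of $\ell$, either $m=n/2^k$ or $m>\sqrt M/8$. Hence
$$
m=\Theta(\mu),\qquad 7^\ell=(n/m)^\omega/P=\Theta(T). \tag{2}
$$

**The layout.** Name the processors by the strings in $\{1,\dots,7\}^k$. Cut every matrix into $m\times m$ tiles. Cut every tile in the same way into a $7^{\lfloor k/2\rfloor}\times7^{\lceil k/2\rceil}$ grid of equal blocks, labelled by the same strings.

Consider a subproblem reached by taking branches $a_1,\dots,a_j$ in the first $j$ breadth-first steps, where $0\le j\le k$. Block $z_1\dots z_k$ of each of its tiles belongs to processor
$$
a_1\dots a_j\,z_{j+1}\dots z_k .
$$
For $j=0$, this is the block-cyclic layout of [1].

**Arithmetic.** The additions in stages 1 and 2 combine equal positions in different tiles. They are therefore local and evenly divided. All groups work simultaneously on problems of equal size, and no operation is duplicated. So $F$ is Strassen's operation count $\Theta(n^\omega)$ divided by $P$.

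**Communication.** Depth-first steps move no data. After the $j$-th breadth-first step, a processor's share of each current matrix has size
$$
h_j=\frac{(2^{k-j}m)^2}{7^{k-j}}=\Big(\frac47\Big)^{k-j}m^2,
\qquad\text{so}\qquad
m^2\le\sum_{j=1}^k h_j\le\frac73m^2 .
$$
This step changes only the $j$-th letter of a block's owner. It is therefore carried out by simultaneous exchanges within disjoint sets of seven processors. For each of the two operands, and later for the result, a processor exchanges one message of $h_j/7$ words with each of its six partners.

The step thus costs $\Theta(1)$ messages and $\Theta(h_j)$ words. Stage 2 is run $7^\ell$ times, so (2) gives
$$
BW=\Theta(7^\ell m^2)=\Theta(T\mu^2),\qquad
L=\Theta(7^\ell k)=\Theta(T\log P).
$$

**Memory.** A processor stores its shares of three matrices at each level of the current branch. Their total size is at most
$$
\frac{3n^2}{P}\sum_{i\ge0}4^{-i}+3\sum_{j=1}^k h_j
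\ \le\ \frac{4n^2}{P}+7m^2
\ \le\ \Big(\frac49+\frac7{16}\Big)M .
$$
This leaves more than $m^2$ words for message buffers. As in [1], the $O(m^2)$ workspace of the local multiplication is not charged; charging it changes only constants. This completes the proof of the theorem. $\blacksquare$

## 6. Two remarks

**Remark 1: Lemma 1 is sharp.** Let $s=7^j$ with $1\le j<d$. Colour red the decoding graph $D_j$ of one subproblem, except for its outputs, and colour everything else blue. The mixed cells are exactly the top cells of this subproblem. There are $4^{j-1}=s^\theta/4$ of them.

**Remark 2: a distributed output can replace (H).** Suppose that no processor finishes with more than half of the $4^d$ outputs of $D_d$. For $n=2^d$, these are the entries of $C$. Then (A) holds for all $P\ge2$ and all $M$, without any load balance.

The induction of Lemma 1 also shows the following: if at least $s$ inputs are red and a fraction $\beta$ of the outputs is blue, then at least $\beta s^\theta/4$ cells are mixed. For $d=0$, either $s=0$ or $\beta=0$. In the inductive step, the blue fractions of the four copies average to $\beta$, so the count is at least $t+\beta r^\theta\ge\beta s^\theta/4$.

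Now suppose (H) fails. Then $M=\Omega(n^2)$, so $T\mu^2=O(n^2)$, and some processor $p$ computes more than half of the products. If $p$ computes at least three quarters of the outputs, it must send at least $4^d/4$ of them. Otherwise, the colouring of Lemma 2 for the whole execution has $\beta\ge1/4$, and its proof gives $W\ge(7^d/2)^\theta/32$. In either case $W=\Omega(n^2)$, which proves the bound on $BW$. The bounds on $F$ and $L$ follow as before.

## References

1. G. Ballard, J. Demmel, O. Holtz, B. Lipshitz and O. Schwartz. Communication-optimal parallel algorithm for Strassen's matrix multiplication. SPAA 2012. arXiv:1202.3173.
2. G. Ballard, J. Demmel, O. Holtz and O. Schwartz. Graph expansion and communication costs of fast matrix multiplication. SPAA 2011; *J. ACM* 59(6), 2012. arXiv:1109.1693.
3. G. Ballard, J. Demmel, O. Holtz, B. Lipshitz and O. Schwartz. Strong scaling of matrix multiplication algorithms and memory-independent communication lower bounds. SPAA 2012. arXiv:1202.3177.
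4. J. Scott, O. Holtz and O. Schwartz. Matrix multiplication I/O-complexity by path routing. SPAA 2015.
5. G. Bilardi and L. De Stefani. The I/O complexity of Strassen's matrix multiplication with recomputation. WADS 2017. arXiv:1605.02224.
6. J. E. Savage. *Models of Computation: Exploring the Power of Computing.* Addison-Wesley, 1998.
7. R. Nissim and O. Schwartz. Revisiting the I/O-complexity of fast matrix multiplication with recomputations. IPDPS 2019, 482–490.
8. L. De Stefani. The I/O complexity of hybrid algorithms for square matrix multiplication. arXiv:1904.12804.
9. C. Ju, Y. Zhang and E. Solomonik. Communication lower bounds for nested bilinear algorithms via rank expansion of Kronecker products. arXiv:2107.09834.
10. J.-W. Hong and H. T. Kung. I/O complexity: the red-blue pebble game. STOC 1981.
11. D. Irony, S. Toledo and A. Tiskin. Communication lower bounds for distributed-memory matrix multiplication. *J. Parallel Distrib. Comput.* 64(9):1017–1026, 2004.
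12. V. Strassen. Gaussian elimination is not optimal. *Numer. Math.* 13:354–356, 1969.
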